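\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[unicode,bookmarks,colorlinks=true]{hyperref}

\counterwithin{equation}{subsection}
\counterwithout{subsection}{section}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\theoremstyle{plain}
\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{intro-theorem}[intro]{Theorem}
\newtheorem{intro-corollary}[intro]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
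\newcommand{\FM}{\mathsf{S}}
\newcommand{\pair}{\mathsf{P}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Generic vanishing for ideal sheaves]{Generic vanishing for ideal sheaves on polarized abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meng--Popa and Huang--Jiang showed that, on an indecomposable principally polarized complex abelian variety, $\I_X(\Theta)$ is a $GV$-sheaf whenever $\I_X(2\Theta)$ satisfies $IT_0$. We extend this to polarizations of any degree $d$. In many cases we replace the number $2$ by $1+1/d$, which is optimal, and in every dimension $g\ge 3$ we can always use $(1+1/d)^{1/(g-2)}$. For principal polarizations we remove the assumptions of indecomposability and of characteristic zero.
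\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$ unless we say otherwise. Let $(A,\Theta)$ be an indecomposable principally polarized abelian variety (ppav), and $X\subset A$ a closed subscheme. Confirming a conjecture of Pareschi and Popa \cite{PP1}, Meng and Popa \cite[Theorem A]{MP}, and independently Huang and Jiang \cite[Theorem 1.3]{HJ}, proved that
$$
\I_X(2\Theta) \text{ satisfies } IT_0 \quad\Longrightarrow\quad \I_X(\Theta) \text{ is a $GV$-sheaf}.
$$
The case of divisors, on any complex ppav, is due to Meng \cite[Theorem 1.2]{Meng}. Our main result is a version of this implication for every polarized abelian variety. It is stated in terms of the $\Q$-twisted sheaves of \cite{JP}, which are recalled in \S\ref{scn:vanishing}.

\begin{intro-theorem}\label{thm:main}
Let $A$ be an abelian variety of dimension $g$, and $L$ an ample line bundle with class $l$, type $(d_1,\ldots,d_g)$ and degree $d=h^0(A,L)=d_1\cdots d_g$. Let $X\subset A$ be a closed subscheme such that $\I_X\langle tl\rangle$ satisfies $IT_0$ for some rational number $1<t\le 1+\frac1d$. Then:
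\begin{enumerate}
\item $\codim V^i(\I_X\otimes L)\ge \min\{i,2\}$ for all $i>0$.
\smallskip
\item If $t^{g-2}\le 1+\frac{d_1^2}{d}$, then $\I_X\otimes L$ is a $GV$-sheaf.
\end{enumerate}
\end{intro-theorem}

The constants do not depend on $X$. The bound $1+\frac1d$ is optimal for \emph{every} pair $(A,L)$: if $X$ consists of $d+1$ general points, then $\I_X\langle tl\rangle$ satisfies $IT_0$ for all $t>1+\frac1d$, while both conclusions fail (Example \ref{ex:optimal}). In the following cases we obtain full generic vanishing with this optimal constant.

\begin{intro-theorem}\label{thm:sharp}
With the same notation, assume that $\I_X\langle (1+\frac1d)l\rangle$ satisfies $IT_0$. Then $\I_X\otimes L$ is a $GV$-sheaf as soon as one of the following holds:
\begin{enumerate}
\item $d=1$;
\item $g\le 3$, or $\dim X\le 1$, or $X$ is a divisor;
\item $d_1^2\ge g-1$;
\item $A$ is simple and $d\ge \big((g+1)!\big)^g$;
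\item $(A,L)$ is very general of its type and $d_{g-1}d_g\ge 2g$.
\end{enumerate}
\end{intro-theorem}

For instance, on any ppav and for $k=1$ or $k\ge\sqrt{g-1}$, the sheaf $\I_X(k\Theta)$ is $GV$ if and only if $\I_X\langle (k+k^{1-g})\theta\rangle$ satisfies $IT_0$. For simple abelian varieties of a given dimension, (4) covers all but finitely many types.

It is natural to ask whether Theorem \ref{thm:sharp} holds with none of the conditions (1)--(5). We have not been able to decide this. In the remaining cases, where $g\ge 4$ and $d\ge 2$, Theorem \ref{thm:main} places the best constant between $(1+\frac1d)^{1/(g-2)}$ and $1+\frac1d$.

Case (1) does not assume indecomposability. It is part of a more precise statement, valid in all characteristics, in which vanishing is only required for a family of twists parametrized by $X$. We write $\Theta_y=\Theta+y$.

\begin{intro-theorem}\label{thm:principal}
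Let $(A,\Theta)$ be any ppav over an algebraically closed field of any characteristic, with $\Theta$ symmetric. For a closed subscheme $X\subset A$, the following are equivalent:
\begin{enumerate}
\item $\I_X(\Theta)$ is a $GV$-sheaf.
\item $\I_X(2\Theta)$ satisfies $IT_0$.
\item Each irreducible component of $X$ contains a point $p$ such that
$$H^i\big(A,\I_X(\Theta+\Theta_y)\big)=0\quad\text{for all } i>0 \text{ and all } y\in X+p.$$
\end{enumerate}
\end{intro-theorem}

In the setting of \cite{MP} and \cite{HJ} one also obtains that $X$ is integral. This cannot persist here, as one sees by taking $X=\Theta$ on a product.

We give two applications. The first concerns the threshold
$$\beta_l(X)=\inf\{t\in\Q \mid \I_X\langle tl\rangle \text{ satisfies } IT_0\},$$
which is the basepoint-freeness threshold of \cite{JP} when $X$ is a point. Theorem \ref{thm:principal} says that for a principal polarization it never lies in the interval $(1,2)$. There is in fact a gap to the right of every positive rational number.

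\begin{intro-corollary}\label{cor:gaps}
Let $a,b$ be positive integers. If $\beta_l(X)>\frac ab$, then
$$\beta_l(X)\ge \frac ab\Big(1+\frac{1}{(ab)^g d}\Big)^{1/\max\{1,\,g-2\}}.$$
In particular, for fixed $g$ and $d$, the set of all the numbers $\beta_l(X)$ is nowhere dense in $\mathbb R$.
\end{intro-corollary}

The second is a connectedness statement for singularities of pairs.

\begin{intro-corollary}\label{cor:klt}
If $\Delta$ is an effective $\Q$-divisor on $A$ such that $(1+\frac1d)l-\Delta$ is ample, then the non-klt locus of $(A,\Delta)$ has at most $d$ connected components.
\end{intro-corollary}

The proofs have two parts. The first builds on the key observation of \cite[Proposition 5.1]{MP} and \cite[Lemma 3.1]{HJ}, that exchanging the factors acts trivially on the Pontrjagin square of $\cO_A(\Theta)$. After a Fourier--Mukai transform this is Cramer's rule in rank one. Cramer's rule in higher rank gives generic vanishing away from a set of codimension two, and accounts for the constant $1+\frac1d$.

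To go further, \cite{MP} and \cite{HJ} use Schreieder's theorem \cite{Schreieder} on the summands of an irreducible theta divisor, which is not available here. Instead, we detect the failure of generic vanishing by restricting to large multiples $nW$ of a subvariety $W\subset A$. When $d=1$ we can choose $W$ so that a translate of $nW$ misses $X$. In general we compare an upper bound of Morse type with a lower bound coming from totally positive algebraic integers. This last step is an analogue, for cycles of any dimension, of the integrality argument for divisors in \cite{Meng}.

\section{Preliminaries}

In this section, except for the discussion of $\Q$-twists, the ground field is algebraically closed of any characteristic. In positive characteristic, cohomology classes are taken in $\ell$-adic cohomology.

\subsection{Vanishing properties}\label{scn:vanishing}
Let $\Ah=\Pic^0(A)$, and write $[n]$ for multiplication by $n$. For a coherent sheaf $\F$ on $A$, set
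$$V^i(\F)=\{\alpha\in\Ah\mid H^i(A,\F\otimes\alpha)\neq 0\}.$$
The sheaf $\F$ \emph{satisfies $IT_0$} if $V^i(\F)=\emptyset$ for $i>0$, and is \emph{$GV$} if $\codim V^i(\F)\ge i$ for $i>0$.

For $t=a/b\in\Q$ with $b>0$, one says that $\F\langle tl\rangle$ satisfies $IT_0$ if $[b]^*\F\otimes L^{ab}$ does. This depends only on $\F$ and the class $tl$. By \cite[Theorem 5.2]{JP}, which builds on \cite{Hacon}, the set of such $t$ is an open half-line in $\Q$, unbounded above, and $\F$ is $GV$ if and only if this half-line contains every $t>0$. In particular, nef line bundles are $GV$.

\subsection{Fourier--Mukai transform and Pontrjagin product}\label{scn:FM}
Let $\cP$ be the normalized Poincar\'e bundle on $A\times\Ah$. We use the dual of the usual transform:
$$\FM(K)=\mathbf R\mathcal Hom\big(\mathbf Rp_{2*}(p_1^*K\otimes\cP),\cO_{\Ah}\big),\qquad K\in D^b(A).$$
Pontrjagin products are always derived: $K*K'=\mathbf Rm_*(K\boxtimes K')$, where $m$ is the addition map. With $\sigma_y(x)=y-x$, base change gives
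\begin{equation}\label{eqn:fibers}
\begin{aligned}
\FM(K)\Lotimes k(\alpha)&\simeq \mathbf R\Gamma(A,K\otimes\alpha)^\vee,\\
(K*K')\Lotimes k(y)&\simeq\mathbf R\Gamma(A,K\Lotimes\sigma_y^*K').
\end{aligned}
\end{equation}
We use the following results of Mukai \cite[Theorem 2.2 and \S3]{Mukai}.
\begin{itemize}
\item $\FM$ is an exact anti-equivalence. Its inverse is the analogous functor for $\Ah$, also denoted $\FM$.
\item $\FM(K*K')\simeq \FM(K)\Lotimes\FM(K')$.
\item If $L$ is ample, with associated isogeny $\phi_L\colon A\to\Ah$, then $\phi_L^*\FM(L)\simeq L^{\oplus h^0(L)}$.
\item If $\mu(x)=nx+a$ with $n\ne 0$, then $\FM(\mu_*K)$ is a twist of $[n]^*\FM(K)$ by an element of $\Pic^0(\Ah)$.
\end{itemize}

If $\F$ is a sheaf, then by (\ref{eqn:fibers}) the complex $\FM(\F)$ lies in $D^{\le 0}$, and it is a vector bundle exactly when $\F$ satisfies $IT_0$. If $\FM(\F)$ is a sheaf (in degree $0$) on an open set $\Omega$, then $V^i(\F)\cap\Omega$ has codimension at least $i$, by the Auslander--Buchsbaum formula. The converse follows from the acyclicity lemma. Thus $\F$ is $GV$ if and only if $\FM(\F)$ is a sheaf; see \cite{Hacon}, \cite{PP2}.

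For a sheaf $\G$ satisfying $IT_0$, we denote by $\V_\G$ the vector bundle $[-1]^*\FM(\G)$.

\begin{lemma}\label{lem:duality}
Let $\F$ and $\G$ be coherent sheaves on $A$, with $\G$ satisfying $IT_0$. Then
$$H^i(A,\F\Lotimes\G)^\vee\simeq H^{-i}(\Ah,\FM(\F)\otimes\V_\G)\quad\text{for all } i.$$
In particular:
\begin{enumerate}
\item If $\F$ is $GV$, then $H^i(A,\F\Lotimes\G)=0$ for $i>0$.
\item If $T=\cH^{-q}\FM(\F)$ is the lowest nonzero cohomology sheaf of $\FM(\F)$, then $H^q(A,\F\Lotimes\G)^\vee\simeq H^0(\Ah,T\otimes\V_\G)$.
\item If a sheaf $T'$ on $\Ah$ satisfies $IT_0$, then $H^i(\Ah,T'\otimes\V_\G)=0$ for $i>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\FM(\FM(\F)\otimes\V_\G)\simeq\F*[-1]^*\G$. Comparing the fibers at $0$ by means of (\ref{eqn:fibers}) gives the formula, and (1) and (2) follow. For (3), apply the formula to the vector bundle $\F=\FM(T')$.
\end{proof}

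\subsection{Cycles}\label{scn:cycles}
For classes $w$ on $A$ and $z$ on $\Ah$, both of dimension $e$, set
$$\pair(w,z)=\frac{(-1)^e}{(2e)!}\int_{A\times\Ah}p_1^*w\cup p_2^*z\cup c_1(\cP)^{2e}.$$
Since $c_1(\cP)\in H^1(A)\otimes H^1(\Ah)$, Grothendieck--Riemann--Roch gives
\begin{equation}\label{eqn:GRR}
\ch_e\big(\FM(K)\big)\cdot z=\pair\big(\ch_{g-e}(K),z\big).
\end{equation}

\begin{lemma}\label{lem:sums}
If $X,W\subset A$ are closed subsets with $X+W\ne A$, then $X+nW\neq A$ for every integer $n\neq0$, where $nW=[n](W)$.
\end{lemma}
\begin{proof}
We may assume that $X$ and $W$ are irreducible and that $c=\dim X+\dim W-g\ge 0$. For general $a$, the intersection $X\cap(a-nW)$ is empty or of pure dimension $c$. Hence $X+nW=A$ if and only if $[X]\cdot[-nW]\cdot l^c>0$, for $l$ ample. The class $[-nW]$ is a positive multiple of $[W]$, so this condition does not depend on $n$.
\end{proof}

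\section{Generic vanishing in codimension one}

From now on $X$ is nonempty, since otherwise there is nothing to prove. We write
$$\F=\I_X\otimes L,\qquad R=\FM(\F),\qquad \E=\FM(L),\qquad J=\FM(L|_X).$$
Thus $\E$ is a vector bundle of rank $d$, and there is an exact triangle
$$J\overset{\partial}{\longrightarrow}\E\longrightarrow R\longrightarrow J[1].$$
Our aim is to show that $R$ is a sheaf.

\subsection{Cramer's rule}
The characteristic is arbitrary in this subsection. Since $J\in D^{\le0}$, the map $\partial$ factors through a map $\bar\partial\colon J\to\M$, where $\M\subseteq\E$ is the image of $\cH^0(J)$. Let $\rho$ be the rank of $\M$. It is the generic rank of the restriction maps $H^0(L\otimes\alpha)\to H^0(L\otimes\alpha|_X)$, so $1\le\rho\le d$.

\begin{lemma}\label{lem:cramer}
Let $u\colon U\to J$ be a morphism from a vector bundle, and $\nu\colon\bigwedge^\rho\M\to N$ a morphism to a line bundle. Set $f=\bar\partial\circ u$ and $\delta=\nu\circ\bigwedge^\rho f\colon\bigwedge^\rho U\to N$. If
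\begin{equation}\label{eqn:hom}
\Hom\big(J\otimes{\textstyle\bigwedge^\rho}U,\ R\otimes N[-1]\big)=0,
\end{equation}
then $R\simeq\E/\M$ on the open set where $\delta$ is surjective.
\end{lemma}
\begin{proof}
Define $\kappa\colon\M\otimes\bigwedge^\rho U\to U\otimes N$ by
$$\kappa(y\otimes x_1\wedge\cdots\wedge x_\rho)=\sum_{j=1}^\rho x_j\otimes\nu\big(f(x_1)\wedge\cdots\wedge y\wedge\cdots\wedge f(x_\rho)\big),$$
where $y$ replaces $f(x_j)$. Cramer's rule is the identity $(f\otimes 1)\circ\kappa=1_\M\otimes\delta$. It holds because the difference of the two sides factors through the torsion sheaf $\bigwedge^{\rho+1}\M$, while $\M\otimes N$ is torsion-free.

It follows that the morphism
$$c=1_J\otimes\delta-(u\otimes1)\circ\kappa\circ(\bar\partial\otimes1)\colon\ J\otimes{\textstyle\bigwedge^\rho}U\longrightarrow J\otimes N$$
satisfies $(\partial\otimes1)\circ c=0$. So $c$ factors through $R\otimes N[-1]$, and $c=0$ by (\ref{eqn:hom}).

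Near a point where $\delta$ is surjective, choose a section of $\bigwedge^\rho U$ whose image generates $N$. Evaluating $c=0$ on this section shows that the identity of $J$ factors locally through $\bar\partial$. There $\bar\partial$ is injective on all cohomology sheaves, hence is a quasi-isomorphism $J\simeq\M$.
\end{proof}

\subsection{The constant $1+1/d$}
We return to complex abelian varieties. Let $D=\det\E$. Then $\phi_L^*D\simeq L^d$, so $D$ is ample and $\phi_L\circ\phi_D\circ\phi_L=d\,\phi_L$. In other words, $\phi_D\circ\phi_L=[d]$.

\begin{proposition}\label{prop:codim-one}
If $\I_X\langle(1+\frac1d)l\rangle$ satisfies $IT_0$, then $R$ is a sheaf away from a closed subset of codimension at least $2$.
\end{proposition}
\begin{proof}
We first express the hypothesis in terms of the semihomogeneous bundle $\FM(D)$; compare \cite{AP}. The pullback $[d]^*\FM(D)=\phi_L^*\phi_D^*\FM(D)$ is a direct sum of copies of $L^d$, and by assumption $[d]^*\F\otimes L^d$ satisfies $IT_0$. Therefore $[d]^*(\F\otimes\sigma_y^*\FM(D))$ has no higher cohomology for any $y\in A$. The same then holds for $\F\otimes\sigma_y^*\FM(D)$, since $\cO_A$ is a direct summand of $[d]_*\cO_A$. By (\ref{eqn:fibers}),
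\begin{equation}\label{eqn:connective}
\F*\FM(D)\in D^{\le0}.
\end{equation}

The torsion-free sheaf $\M$ is locally free in codimension one. It is thus enough to show that $R$ is a sheaf near any point $\alpha$ at which $\M$ is locally free. Choose a finite subscheme $\Gamma\subseteq X$ such that $H^0(L\otimes\alpha|_X)\to H^0(L\otimes\alpha|_\Gamma)$ is injective. The induced map
$$u\colon U=\FM(L|_\Gamma)\longrightarrow J$$
is surjective on $\cH^0$ at $\alpha$, by (\ref{eqn:fibers}). Take $N=(\bigwedge^\rho\M)^{\vee\vee}$ with the natural map $\nu$. Then $\delta$ is surjective at $\alpha$, and by Lemma \ref{lem:cramer} it remains to check (\ref{eqn:hom}).

There is a nonzero map $N\to\bigwedge^\rho\E$, hence a nonzero map $\phi_L^*N\to L^\rho$. Since $\rho\le d$, the line bundle $\phi_L^*(D\otimes N^{-1})$ is effective, and so $D\otimes N^{-1}$ is nef. The bundle $U$ is an iterated extension of line bundles in $\Pic^0(\Ah)$, and hence so is $\bigwedge^\rho U$. It follows that $\bigwedge^\rho U\otimes D\otimes N^{-1}$ is $GV$, so it equals $\FM(\mathcal N)$ for a sheaf $\mathcal N$ on $A$. After twisting by $D\otimes N^{-1}$, the group in (\ref{eqn:hom}) becomes
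$$\Hom\big(J\otimes\FM(\mathcal N),R\otimes D[-1]\big)\simeq\Hom\big((\F*\FM(D))[1],\ L|_X*\mathcal N\big).$$
On the right the source lies in $D^{\le-1}$ by (\ref{eqn:connective}), and the target lies in $D^{\ge0}$. Hence the group is zero.
\end{proof}

\begin{example}\label{ex:optimal}
Let $(A,L)$ be arbitrary, and let $X$ consist of $d+1$ general points. Then $\chi(\F)=-1$ and $V^i(\F)=\emptyset$ for $i\ge2$, so $V^1(\F)=\Ah$. We claim that $\F\langle\frac ab l\rangle$ satisfies $IT_0$ whenever $\frac ab>\frac1d$.

The effective divisors of class $l$ form a family of dimension $g+d-1$. Those containing $X$ therefore form a family of dimension at most $g-2$. Hence $\partial\colon J\to\E$ is surjective in codimension one. Here $J$ is a direct sum of $d+1$ line bundles in $\Pic^0(\Ah)$. So $T=\ker\partial=\cH^{-1}(R)$ is reflexive of rank one, that is, a line bundle, and it is numerically equivalent to $D^{-1}$.

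Let $H$ be any line bundle of class $abl$. Lemma \ref{lem:duality}(2), with $\G=[b]_*H$, gives
$$H^1(A,[b]^*\F\otimes H)^\vee\simeq H^0(\Ah,T\otimes[b]^*\V_H).$$
Since $\phi_H=[b]\circ(a\phi_L)$, the pullback of $T\otimes[b]^*\V_H$ by $a\phi_L$ is a direct sum of line bundles of class $(ab-a^2d)l$. It has no sections when $\frac ab>\frac1d$. The groups $H^i(A,[b]^*\F\otimes H)$ with $i\ge2$ vanish because $X$ is finite, and the claim follows.
\end{example}

\section{Generic vanishing in higher codimension}

Whenever $\F$ is not $GV$, we denote by
$$T=\cH^{-q}(R),\qquad q\ge1,$$
the lowest nonzero cohomology sheaf of $R$. We set $e=\dim\Supp T$, and write $[T]$ for the associated $e$-cycle, which is effective and nonzero.

\subsection{Restriction to multiples of a subvariety}
In this subsection and the next the characteristic is arbitrary. For $n\ge1$ and $a\in A$, let $\mu_{n,a}(x)=nx+a$.

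\begin{proposition}\label{prop:test}
Assume that $\F$ is not $GV$. Let $W\subseteq A$ be a subvariety of dimension $e$, and $\G$ a line bundle on $W$ satisfying $IT_0$ as a sheaf on $A$. Then, uniformly in $a$,
$$h^q\big(A,\mu_{n,a}^*\F\Lotimes\G\big)=\pair\big([W],[T]\big)\,n^{2e}+O(n^{2e-2}).$$
\end{proposition}

Such a $\G$ exists on every $W$, by Serre vanishing.

\begin{proof}
The sheaf $(\mu_{n,a})_*\G$ satisfies $IT_0$, and the associated bundle $\V_{n,a}$ is a twist of $[n]^*\V_\G$ by an element of $\Pic^0(\Ah)$. By the projection formula and Lemma \ref{lem:duality}(2), the number to be computed is $h^0(T\otimes\V_{n,a})$.

If a sheaf $T'$ on $\Ah$ satisfies $IT_0$, then Lemma \ref{lem:duality}(3) and Riemann--Roch give
\begin{equation}\label{eqn:RR}
h^0(T'\otimes\V_{n,a})=\sum_{j\le\dim T'}n^{2j}\,\ch_j(\V_\G)\cdot\ch_{g-j}(T').
\end{equation}
Multiplying by a general section of a sufficiently ample line bundle, we can embed any coherent sheaf in a twist of itself that satisfies $IT_0$, with cokernel of smaller dimension. Choose such a sequence
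$$0\to T\to T'\to T''\to0.$$
Embedding $T''$ in the same way, we get $h^0(T''\otimes\V_{n,a})=O(n^{2e-2})$ from (\ref{eqn:RR}). Since $[T']=[T]$, it follows that
$$h^0(T\otimes\V_{n,a})=n^{2e}\ch_e(\V_\G)\cdot[T]+O(n^{2e-2}).$$
We conclude by (\ref{eqn:GRR}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:principal}}
Let $L=\cO_A(\Theta)$, with class $\theta$. We identify $\Ah$ with $A$ by $\phi_L$, so that $\FM$ becomes an involution of $D^b(A)$. Lemma \ref{lem:duality}(1) gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. Assume (3), and let $Y$ be the support of $R$.

\smallskip
\noindent\emph{Step 1: $X+Y\subseteq\Theta$.} This is a localized form of \cite[Proposition 5.1]{MP}. Let $\Sigma$ be the closed set of points $y$ for which $\F\otimes\sigma_y^*L=\I_X(\Theta+\Theta_y)$ has nonzero higher cohomology. The points $p\in X$ with $(X+p)\cap\Sigma=\emptyset$ form an open subset of $X$, which is dense by (3). Fix such a point.

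We apply Lemma \ref{lem:cramer} with $\rho=1$, $U=\FM(L|_p)$, and $\nu$ the inclusion of $\M$ in $N=\E$. The group in (\ref{eqn:hom}) is
$$\Hom\big((\F*L)[1],\ L|_X*L|_p\big).$$
Its target is a sheaf supported on $X+p$, and $\F*L$ lies in $D^{\le0}$ on a neighborhood of $X+p$ by (\ref{eqn:fibers}). So the group vanishes.

The map $\delta\colon U\to\E$ is dual to evaluation at $p$, so it is surjective at $y$ exactly when $p+y\notin\Theta$. Near such a point $\M=\E$, hence $R=0$. Thus $p+Y\subseteq\Theta$ for a dense set of $p\in X$, which proves the claim.

\smallskip
\noindent\emph{Step 2: $\F$ is $GV$.} Suppose that it is not. As $\Supp T\subseteq Y$, Step 1 and Lemma \ref{lem:sums} show that a general translate of $\Supp T$ is disjoint from $X$. Hence $\ch_e(L|_X)\cdot[T]=0$. Applying (\ref{eqn:GRR}) to $\F=\FM(R)$, we obtain
$$\pair\big(\ch_{g-e}(R),[T]\big)=\ch_e(\F)\cdot[T]=\frac{\theta^e}{e!}\cdot[T]>0.$$
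As in the proof of \cite[Proposition 6.1]{MP}, the class $\ch_{g-e}(R)$ is a rational combination of $e$-dimensional subvarieties of $Y$, because $R$ vanishes outside $Y$. One of these subvarieties, say $W$, satisfies $\pair([W],[T])\ne0$. For $\G$ as in Proposition \ref{prop:test} and $n\gg0$, we then have
$$H^q\big(A,\mu_{n,a}^*\F\Lotimes\G\big)\ne0\quad\text{for all }a\in A.$$

On the other hand, $W\subseteq Y$, so by Lemma \ref{lem:sums} we can choose $a\notin X-nW$. Then $\mu_{n,a}(W)$ is disjoint from $X$, and $\mu_{n,a}^*\F\Lotimes\G\simeq\mu_{n,a}^*L\otimes\G$. This sheaf has no higher cohomology by Lemma \ref{lem:duality}(1), a contradiction. \qed

\subsection{An upper bound}
For the rest of the paper we work over $\C$. For an effective $e$-cycle $Z\neq0$ on $\Ah$, define
$$\lambda_l(Z)=\sup_W\frac{\pair([W],Z)}{(l^e\cdot W)/e!},$$
where $W$ runs over the $e$-dimensional subvarieties of $A$. Allowing $W$ to be any nonzero effective $e$-cycle does not change the supremum. The next proof is modeled on the algebraic proof of the Morse inequalities \cite{Angelini}.

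\begin{proposition}\label{prop:upper}
Assume that $\F$ is not $GV$, and that $\I_X\langle tl\rangle$ satisfies $IT_0$ for some rational $t>1$. Then
$$\lambda_l\big([T]\big)\le(t^e-1)^q.$$
\end{proposition}
\begin{proof}
Write $t=1+\epsilon$, and fix $W$ and $\G$ as in Proposition \ref{prop:test}. Let $n$ be a large multiple of the denominator of $\epsilon$, and $H$ a very ample line bundle of class $\epsilon n^2l$. We denote the twist by $H^r$ by $(r)$.

General translates of two coherent sheaves on $A$ are Tor-independent \cite{MS}. So for general $a$ and $\mu=\mu_{n,a}$, we have an inclusion of sheaves
$$\F_0:=\mu^*\F\Lotimes\G\ \subseteq\ \mathcal L_0:=\mu^*L\otimes\G.$$
By assumption $\mu^*\F(r)$ satisfies $IT_0$ for $r\ge1$. By Lemma \ref{lem:duality}(1), $\F_0(r)$ has no higher cohomology for $r\ge1$, and $\mathcal L_0(r)$ has none for $r\ge0$.

Let $\F_j$ and $\mathcal L_j$ be the restrictions of $\F_0$ and $\mathcal L_0$ to $H_1\cap\cdots\cap H_j$, for general $H_1,\ldots,H_q\in|H|$. Then $\F_j\subseteq\mathcal L_j$, and we have exact sequences
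$$0\to\F_j(r-1)\to\F_j(r)\to\F_{j+1}(r)\to0,$$
and likewise for $\mathcal L_j$. By induction on $j$, the sheaf $\F_j(r)$ has no higher cohomology for $r\ge j+1$, and $\mathcal L_j(r)$ has none for $r\ge j$. Taking $r=j+1$ in the sequence gives surjections
$$H^{q-j-1}\big(\F_{j+1}(j+1)\big)\longrightarrow H^{q-j}\big(\F_j(j)\big),\qquad 0\le j<q.$$
Therefore
$$h^q(\F_0)\le h^0\big(\F_q(q)\big)\le h^0\big(\mathcal L_q(q)\big)=\sum_{j=0}^q(-1)^{q-j}\binom qj\chi\big(\mathcal L_0(j)\big).$$
Now $\chi(\mathcal L_0(j))=(1+j\epsilon)^e\,n^{2e}(l^e\cdot W)/e!+O(n^{2e-2})$. Letting $n\to\infty$ and using Proposition \ref{prop:test}, we get
$$\frac{\pair([W],[T])}{(l^e\cdot W)/e!}\le\sum_{j=0}^q(-1)^{q-j}\binom qj(1+j\epsilon)^e.$$
By inclusion--exclusion, the right-hand side is the sum of $\epsilon^{|S_1|+\cdots+|S_q|}$ over all $q$-tuples of pairwise disjoint nonempty subsets $S_i\subseteq\{1,\ldots,e\}$. Without the disjointness condition this sum equals $((1+\epsilon)^e-1)^q$.
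\end{proof}

\subsection{A lower bound}
We now use the fact that $l$ is an integral class.

\begin{proposition}\label{prop:lower}
Let $Z\ne0$ be an effective $e$-cycle on $\Ah$, with $e<g$.
\begin{enumerate}
\item We have $\lambda_l(Z)\ge d_1^{\,g-e}/d$.
\item If $A$ is simple, then $\lambda_l(Z)\ge d^{1/g}/(g!\,d)$.
\item If $(A,L)$ is very general of its type, then $\lambda_l(Z)\ge d_{e+1}\cdots d_g/d$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose an isogeny $\pi\colon A\to B$ of degree $d$ onto a ppav $(B,\theta)$ with $\pi^*\theta=l$. Identify $\widehat B$ with $B$, and let $\widehat\pi\colon B\to\Ah$ be the dual isogeny. Consider the effective cycles $z=\widehat\pi^*Z$ and $w=\pi^*z$. Since $(1\times\widehat\pi)^*\cP_A\simeq(\pi\times1)^*\cP_B$, we have $\pair(w,Z)=\pair(z,z)$, the latter computed on $B$. Moreover $l^e\cdot w=d\,(\theta^e\cdot z)$.

Choose a basis $\omega_1,\ldots,\omega_g$ of $H^{1,0}(B)$ with $\theta=i\sum\omega_j\wedge\bar\omega_j$. As in \cite{Ran}, consider the positive semidefinite Hermitian matrix $h$ with entries
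$$h_{IK}=i^{e^2}\int_z\omega_I\wedge\bar\omega_K,\qquad |I|=|K|=e.$$
Since $\theta^e/e!=i^{e^2}\sum_I\omega_I\wedge\bar\omega_I$, we have $(\theta^e\cdot z)/e!=\tr h$. On $B\times B$, with primes denoting the second factor,
$$c_1(\cP_B)=m^*\theta-p_1^*\theta-p_2^*\theta=i\sum_j\big(\omega_j\wedge\bar\omega_j'+\omega_j'\wedge\bar\omega_j\big).$$
The part of $c_1(\cP_B)^{2e}/(2e)!$ of type $(e,e)$ on each factor is
$$(-1)^e\sum_{I,K}\big(i^{e^2}\omega_I\wedge\bar\omega_K\big)\wedge\big(i^{e^2}\omega_K'\wedge\bar\omega_I'\big).$$
So $\pair(z,z)=\tr(h^2)$, and we obtain
\begin{equation}\label{eqn:traces}
\lambda_l(Z)\ge\frac1d\cdot\frac{\tr(h^2)}{\tr h}.
\end{equation}

\noindent\emph{Claim:} the eigenvalues of $h$ are algebraic integers, all of whose conjugates are real and nonnegative.

The form $\int_B\xi\wedge\eta\wedge\theta^{g-1}/(g-1)!$ on $H^1(B,\Z)$ is unimodular. Hence so is its $e$-th exterior power $b_0$, a bilinear form on $H^e(B,\Z)$. There is thus an endomorphism $v$ of the lattice $H^e(B,\Z)$ with
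$$\int_z\xi\wedge\eta=b_0(v\xi,\eta).$$
Both $b_0$ and the form on the left pair $H^{r,s}$ only with $H^{s,r}$, and $b_0(\omega_I,\bar\omega_K)=(-i)^e\delta_{IK}$. Therefore $v(\omega_I)=i^{e-e^2}\sum_Kh_{IK}\omega_K$, where $i^{e-e^2}=\pm1$. This proves integrality.

The eigenvalues of $h$ are also those of $\gamma_0^{-1}\circ\gamma$, where
$$\gamma,\gamma_0\colon H^0(B,\Omega_B^e)\longrightarrow H^{g-e}(B,\Omega_B^g)$$
are the cup products with the classes of $z$ and of $\theta^{g-e}/(g-e)!$. Here we may use the algebraic cycle classes in $H^{g-e}(B,\Omega_B^{g-e})$, as they differ from the topological ones by a common nonzero factor. This description is compatible with base change by any $\tau\in\operatorname{Aut}(\C)$. So $\tau$ takes the eigenvalues of $h$ to those of the matrix attached to the effective cycle $z^\tau$ on $(B^\tau,\theta^\tau)$, and these are nonnegative. The Claim is proved.

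\smallskip
(1) Let $E$ be a Galois number field containing the eigenvalues of $h$. The number $\tr(h^2)-\tr h$ is rational, and $x^2-x\ge x-1\ge\log x$ for $x>0$. Summing over the nonzero eigenvalues $x$ of $h$, with multiplicities, we find
$$[E:\Q]\,\big(\tr(h^2)-\tr h\big)=\sum_x\operatorname{Tr}_{E/\Q}(x^2-x)\ge\sum_x\log N_{E/\Q}(x)\ge0.$$
By (\ref{eqn:traces}), this gives $\lambda_l(Z)\ge1/d$. Now apply this bound to the polarization $l_0=l/d_1$, of degree $d/d_1^g$, and use $\lambda_l(Z)=d_1^{-e}\lambda_{l_0}(Z)$.

\smallskip
(2) Let $C$ be an effective cycle of class $\theta^{e+1}$ on $B$. The Pontrjagin product $G=Z*\widehat\pi_*C$ is an effective divisor on $\Ah$, and $\widehat\pi^*G=z*C$ in cohomology. The identity $\frac{\theta^{e+1}}{(e+1)!}*\frac{\theta^{g-1}}{(g-1)!}=(g-e)\frac{\theta^e}{e!}$ of \cite[Corollary 16.5.8]{BL} gives
$$\widehat\pi^*G\cdot\theta^{g-1}=z\cdot\big(\theta^{e+1}*\theta^{g-1}\big)=(e+1)!\,(g-1)!\,(g-e)\tr h.$$
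In particular $G\ne0$, so $G$ is ample because $\Ah$ is simple. Hence $(\widehat\pi^*G)^g\ge g!\,d$, and the Hodge-type inequality \cite[Theorem 1.6.1]{Lazarsfeld} yields $\widehat\pi^*G\cdot\theta^{g-1}\ge g!\,d^{1/g}$. By Cauchy--Schwarz,
$$\frac{\tr(h^2)}{\tr h}\ge\frac{\tr h}{\binom ge}\ge\frac{(g-e-1)!}{(e+1)(g-1)!}\,d^{1/g}\ge\frac{d^{1/g}}{g!}.$$

(3) Since $c_1(\cP)^{2e}/(2e)!$ is an integral class, $\pair(-,Z)$ is intersection with an integral Hodge class in $H^{2e}(A)$. On a very general $(A,L)$ every such class is a multiple of $l^e$ \cite[Theorem 17.4.1]{BL}. So this class is $\lambda_l(Z)\,l^e/e!$, and it is nonzero by (1). As $l^e/e!$ is $d_1\cdots d_e$ times an indivisible integral class, we get $\lambda_l(Z)\,d_1\cdots d_e\ge1$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:sharp}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $t\le1+\frac1d$, Proposition \ref{prop:codim-one} applies. Together with \S\ref{scn:FM}, it gives (1).

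For (2), suppose that $\F$ is not $GV$. Then $0\le e\le g-2$ by Proposition \ref{prop:codim-one}. Since $IT_0$ is an open condition on the twist, there is a rational number $1<s<t$ such that $\I_X\langle sl\rangle$ satisfies $IT_0$. We have $s^e-1<d_1^2/d\le1$. Propositions \ref{prop:lower}(1) and \ref{prop:upper} now give the contradiction
\[
\frac{d_1^2}{d}\le\lambda_l\big([T]\big)\le(s^e-1)^q<\frac{d_1^2}{d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Case (1) follows from Theorem \ref{thm:principal}. The case $g\le3$ follows from Theorem \ref{thm:main}(2). If $\dim X\le1$, then $V^i(\F)=\emptyset$ for $i\ge3$, and Theorem \ref{thm:main}(1) suffices.

If $X$ is a divisor, we follow the argument of \cite{Meng}. The polynomial
$$\frac{(xl-X)^g}{g!}=d\prod_{j=1}^g(x-x_j)$$
has integer coefficients. Its roots lie in $[0,1+\frac1d)$, since $X$ is nef and $(1+\frac1d)l-X$ is ample. Its first nonzero Taylor coefficient at $x=1$ is the integer $d\prod_{x_j\neq1}(1-x_j)$, which would have absolute value less than $1$ if some $x_j$ exceeded $1$. So all $x_j\le1$. This means that $L(-X)$ is nef, hence $GV$.

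In cases (3)--(5) we may assume $g\ge4$. Suppose that $\F$ is not $GV$, so that $e\le g-2$. Put $c=g-1$ in cases (3) and (4), and $c=2g$ in case (5). Proposition \ref{prop:lower} gives $\lambda_l([T])\ge c/d$. We have $d\ge2^g>(g-1)(g-2)$ in cases (3) and (4), and $d\ge2g$ in case (5). So in all three cases
$$\Big(1+\frac1d\Big)^{e}-1\le\frac{g-2}{d-g+2}<\frac cd\le1.$$
This contradicts Proposition \ref{prop:upper} for $t=1+\frac1d$.
\end{proof}

\begin{remark}
The proof shows what a counterexample to Theorem \ref{thm:sharp} without the conditions (1)--(5) would have to look like. It would have $2\le e\le g-2$, and the cycle $[T]$ would satisfy $\frac1d\le\lambda_l([T])<(1+\frac1d)^e-1$.
\end{remark}

\section{Applications}

\subsection{Gaps for thresholds}

\begin{proof}[Proof of Corollary \ref{cor:gaps}]
If $\beta_l(X)>1$, then $\I_X\otimes L$ is not $GV$; see \S\ref{scn:vanishing}. Theorem \ref{thm:main}(2) then shows that
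$$\beta_l(X)\ge\Big(1+\frac1d\Big)^{1/\max\{1,\,g-2\}}.$$
In general, apply this to the subscheme $[b]^{-1}(X)$ and the polarization $abl$. The latter has degree $(ab)^gd$, and $\beta_{abl}([b]^{-1}(X))=\frac ba\,\beta_l(X)$. For the last assertion, note that the thresholds are nonnegative, and that every interval of positive real numbers contains an open subinterval which they avoid.
\end{proof}

\subsection{Non-klt loci}

\begin{proof}[Proof of Corollary \ref{cor:klt}]
Let $X$ be the subscheme defined by the multiplier ideal $\mathcal J(\Delta)$. As $[d]$ is \'etale, $[d]^*\mathcal J(\Delta)=\mathcal J([d]^*\Delta)$. Nadel vanishing \cite[Theorem 9.4.8]{Lazarsfeld} therefore shows that $\I_X\langle(1+\frac1d)l\rangle$ satisfies $IT_0$. By Theorem \ref{thm:main}(1), the map
$$H^0(A,L\otimes\alpha)\longrightarrow H^0(X,L\otimes\alpha|_X)$$
is surjective for general $\alpha$. For general $\alpha$, the bundle $L\otimes\alpha$ also has a nonzero section on each connected component of $X$. Hence there are at most $d$ such components.
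\end{proof}

The bound is attained by a reduced divisor of degree $d$ on an elliptic curve.

\end{document}
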